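\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\la{\lambda}
\def\eps{\varepsilon}

\begin{document}
\title[Height-periodic gradient Gibbs measures]{Critical temperatures and the number of height-periodic gradient Gibbs measures for the SOS model on a Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gradient Gibbs measures (GGMs) of the integer-valued SOS model which come from spatially homogeneous $q$-periodic boundary laws, for every period $q$ and every order $k\geq2$ of the Cayley tree. For $q\geq5$ we show that the free measure is the only such GGM if and only if $\sqrt{k-1}\,\sinh(\beta/2)\leq\sin(\pi/q)$. For $q=4$ we find the exact number of these GGMs for all $k$ and all temperatures. For every $q$ we prove that their number is at most the number of non-zero binary necklaces of length $q$, with equality below an explicit temperature which does not depend on $q$.
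\end{abstract}
\maketitle

{\bf Mathematics Subject Classifications (2020).} 82B26 (primary); 60K35, 39A23 (secondary)

{\bf Key words.} {\em SOS model, Cayley tree, gradient Gibbs measure, periodic boundary law, critical temperature}.

\section{Introduction}

In the solid-on-solid (SOS) model on the Cayley tree of order $k\geq 2$, every vertex $x$ carries a height $\omega_x\in\Z$, and the formal Hamiltonian is
\begin{equation}\label{H}
H(\omega)=\sum_{\langle x,y\rangle}|\omega_x-\omega_y|.
\end{equation}
We write $\beta>0$ for the inverse temperature and put $\tau=2\cosh\beta$. Normalisable boundary laws give Gibbs measures for the heights \cite{Z}. A boundary law which is periodic in the height is not normalisable, but K\"ulske and Schriever \cite{KS} showed that it still defines a gradient Gibbs measure (GGM). The constant law gives the free measure, under which the increments are independent. One would like to know at which temperature other GGMs of a given period $q$ appear, and how many there are.

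Henning, K\"ulske, Le Ny and Rozikov \cite{HKLR} counted the GGMs given by $4$-periodic laws of the form $(1,a,1,b)$ for $k=2$, and found up to four. They also treated period $3$ for all $k$. Laws of the form $(1,a,1,b)$ on other trees were studied in \cite{BH,HR}. Haydarov and Rozikov \cite{HR} analysed $k=3$, in part numerically, and left $k\geq4$ open. Rozikov \cite{R} found the laws $(a,a,b,b)$ for all $k$, solved the $4$-periodic equations for $k=2$, and studied period $5$ numerically for $k=2$, $\tau=8$.

For general periods there are existence results. Homogeneous GGMs were constructed at low temperature in \cite{HK,AHKM}. In \cite{AHKM} the law may concentrate on any set of residues, under a condition on the temperature which depends on the size of that set. Normalisable laws at all temperatures were recently obtained by Abbondandolo and Majer \cite{AM}, and periodic laws for random homomorphisms were studied in \cite{JKR}. As far as we know, the critical temperature of the SOS model had not been determined for any period $q\geq5$.

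Our main result (Theorem \ref{crit}) does this for all $q\geq5$ and all $k\geq2$: a non-free GGM with a $q$-periodic homogeneous boundary law exists if and only if
\begin{equation}\label{intro}
\tau>2+\frac{4\sin^2(\pi/q)}{k-1}.
\end{equation}
The right-hand side is the value at which the constant law loses linear stability. The difficulty is to exclude solutions far from the constant one. Such solutions do appear before this value for $q=3$ and, as we shall see, for $q=4$ and $k\geq3$. For $k=2$ the boundary law equation is the area-preserving H\'enon map, whose orbits of higher period have been observed numerically to be born at the elliptic fixed point; see \cite{ACLP}.

We also prove a sharp upper bound for the number of GGMs of each period (Theorem \ref{count}), and we count all $4$-periodic GGMs for all $k$ and $\tau$ (Theorem \ref{four}). The latter extends the main theorem of \cite{HKLR} to every tree, removes its restriction on the form of the law, and settles the cases left open in \cite{HR}. For $q\geq5$ we do not determine the exact number of GGMs at intermediate temperatures.

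Sections 2 and 3 recall the model and the passage from boundary laws to GGMs. Section 4 contains the counting results, and Section 5 the proof of \eqref{intro}.

\section{Preliminaries}

{\it Cayley tree.} Let $\Gamma^k=(V,L)$ be the tree in which every vertex has $k+1$ neighbours, where $k\geq2$. For $\Lambda\subset V$, the set $\partial\Lambda$ consists of the vertices outside $\Lambda$ which have a neighbour in $\Lambda$. The oriented path from $w$ to $y$ is denoted by $\Gamma(w,y)$.

{\it SOS model.} The transfer operator of \eqref{H} is $Q(i)=\theta^{|i|}$ with $\theta=e^{-\beta}$, so that $\tau=\theta+\theta^{-1}>2$. For finite $\Lambda$ and $\omega\in\Z^V$, let $\mathsf P_\Lambda(\cdot\mid\omega)$ be the probability measure on the configurations $\sigma$ equal to $\omega$ outside $\Lambda$ whose weights are proportional to $\prod Q(\sigma_x-\sigma_y)$. The product runs over the edges which meet $\Lambda$.

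\section{Gradient Gibbs measures and periodic boundary laws}

{\it Gradient configurations.} The gradient of $\omega\in\Z^V$ is the family of increments $\eta_{\langle x,y\rangle}=\omega_y-\omega_x$. It determines $\omega$ up to an additive constant. Hence $\mathsf P_\Lambda$ induces a probability kernel $\mathsf P'_\Lambda$ on $\Omega^\nabla=\Z^V/\Z$.

\begin{defn}
A probability measure $\nu$ on $\Omega^\nabla$ is a GGM if $\nu\mathsf P'_\Lambda=\nu$ for all finite $\Lambda$. A (spatially homogeneous) boundary law is a function $l:\Z\to(0,\infty)$ with $l=c\,(Q*l)^k$ for some $c>0$. It is $q$-periodic if $l(\cdot+q)=l$.
\end{defn}

\begin{thm}[\cite{KS}, Theorem 4.1 and Remark 4.2]\label{KSthm}
For each $q$-periodic boundary law $l$ there is a spatially homogeneous GGM $\nu^l$ with the following marginals. If $\Lambda$ is finite and connected and $w\in\Lambda$, then the probability of the increments $(\zeta_b)$ on the edges meeting $\Lambda$ is proportional to
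\begin{equation}\label{marg}
\Big(\sum_{s\in\Z_q}\prod_{y\in\partial\Lambda}l\Big(s+\sum_{b\in\Gamma(w,y)}\zeta_b\Big)\Big)\prod_{b\cap\Lambda\neq\emptyset}Q(\zeta_b).
\end{equation}
\end{thm}

Identifiability results of the following kind are known; see \cite{HK,JKR}. We include a short proof.

\begin{lemma}\label{ident}
Two periodic boundary laws $l,\tilde l$ satisfy $\nu^l=\nu^{\tilde l}$ if and only if $l$ is a positive multiple of a shift of $\tilde l$.
\end{lemma}
\begin{proof}
Sufficiency is clear from \eqref{marg}. Suppose $\nu^l=\nu^{\tilde l}$. Take a common period $q$ and regard the shifts $l_s=l(s+\cdot)$ as vectors in $\R^q$. Choose $\Lambda$ with $n=|\partial\Lambda|\geq2q$. The heights on $\partial\Lambda$ relative to $w$ can be prescribed freely, so \eqref{marg} gives
$$\sum_s l_s^{\otimes n}=c\sum_s\tilde l_s^{\otimes n}\quad\text{for some } c>0.$$
If $l$ is proportional to no $\tilde l_s$, choose linear forms $\phi_s$ with $\phi_s(\tilde l_s)=0\neq\phi_s(l)$. Let $\psi$ be the sum of the coordinates. Then $\bigotimes_s\phi_s^{\otimes2}\otimes\psi^{\otimes(n-2q)}$ is positive on the left-hand side and zero on the right-hand side, a contradiction.
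\end{proof}

In particular the minimal period of $l$ is determined by $\nu^l$. Let $M_q$ be the number of GGMs $\nu^l$ with $l$ of minimal period $q$. Then $M_1=1$, and $N_q=\sum_{d\mid q}M_d$ is the number of GGMs given by $q$-periodic laws.

\section{The number of periodic solutions}

\subsection{Reduction to a recurrence}
We use the reduction of \cite{HKLR}. Since $\tau Q(i)-Q(i-1)-Q(i+1)=(\theta^{-1}-\theta)\mathbf 1_{\{i=0\}}$, a positive periodic function $l=u^k$ is a boundary law if and only if
\begin{equation}\label{rec}
u_{i-1}+u_{i+1}=\tau u_i-Cu_i^k,\qquad i\in\Z,
\end{equation}
for some $C>0$. Exactly one positive multiple of $u$ solves \eqref{rec} with any prescribed $C>0$. So, by Lemma \ref{ident}, for any fixed $C$ the number $M_q$ counts the positive solutions of \eqref{rec} of minimal period $q$, up to shifts.

\subsection{A sharp bound for every period}
With $C=\tau$ and $\eps=1/\tau\in(0,\frac12)$, the $q$-periodic equations read
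\begin{equation}\label{sys}
u_i-u_i^k=\eps(u_{i-1}+u_{i+1}),\qquad i\in\Z_q.
\end{equation}
Let $\operatorname{mob}$ be the M\"obius function and put
$$\tau^*=\frac{2k^{k/(k-1)}}{k-1},\qquad L_q=\frac1q\sum_{d\mid q}\operatorname{mob}(q/d)\,2^d.$$
Thus $L_q$ is the number of binary sequences of minimal period $q$, up to shifts. The first lemma is the usual horseshoe coding; compare \cite{DN}.

\begin{lemma}\label{horse}
If $\tau\geq\tau^*$, then \eqref{sys} has at least $2^q-1$ positive solutions, and $M_q\geq L_q$ for $q\geq2$.
\end{lemma}
\begin{proof}
On $[0,1]$ the function $x-x^k$ attains its maximum $2/\tau^*\geq2\eps$ at $x_*=k^{-1/(k-1)}$. Let $\psi_0$ and $\psi_1$ be its inverse branches with values in $[0,x_*]$ and $[x_*,1]$. For $w\in\{0,1\}^{\Z_q}\setminus\{0\}$ the map
$$u\mapsto\big(\psi_{w_i}(\eps(u_{i-1}+u_{i+1}))\big)_{i\in\Z_q}$$
has a fixed point $u\neq0$ in $[0,1]^q$, by Brouwer's theorem. It solves \eqref{sys}. A zero coordinate would force its neighbours to vanish, so $u$ is positive. Then \eqref{sys} gives $u_i<1$ for all $i$, and therefore $u_i\neq x_*$. So $u$ determines $w$ through $w_i=\mathbf 1_{\{u_i>x_*\}}$, which proves both claims.
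\end{proof}

B\'ezout's theorem bounds the number of solutions by $k^q$. To replace $k$ by $2$ we count complex solutions in a sector whose boundary they cannot cross. Let
$$S=\{re^{\mathrm i\phi}: r\geq0,\ |\phi|\leq\pi/(k-1)\}.$$

\begin{lemma}\label{sector}
For $0<\eps<\frac12$ the system \eqref{sys} has exactly $2^q-1$ non-zero solutions in $S^q$, counted with multiplicity. All of them lie in the interior of $S^q$.
\end{lemma}
\begin{proof}
The terms of highest degree in \eqref{sys} are $u_i^k$. Hence for every $\eps\in\C$ there are $k^q$ complex solutions, counted with multiplicity. They are locally uniformly bounded and depend continuously on $\eps$. For $0\leq\eps<\frac12$ the zero solution is simple. This settles the case $k=2$, where $S=\C$.

Let $k\geq3$, so that $S$ is convex. Suppose that a solution $u\in S^q$ has a coordinate $u_i$ on the line $\R\zeta$, where $\zeta=e^{\pm \mathrm i\pi/(k-1)}$. Since $\zeta^k=-\zeta$, the sum $u_{i-1}+u_{i+1}$ also lies on this line. It is a supporting line of $S$, so it contains both $u_{i-1}$ and $u_{i+1}$. By induction $u_j=r_j\zeta$ with $r_j\in\R$ for all $j$, and $r_j\geq 0$ if $k>3$. Thus
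$$r_j(1+|r_j|^{k-1})=\eps(r_{j-1}+r_{j+1}).$$
At a maximum of $|r_j|$ this forces $u=0$. Hence no non-zero solution lies on the boundary of $S^q$, and the number in question does not depend on $\eps\in(0,\frac12)$.

At $\eps=0$ all solutions are simple, and their coordinates are $0$ or $(k-1)$-th roots of unity. Among these numbers only $0$ and $1$ belong to the closed set $S$. So for small $\eps$ there are at most $2^q-1$ non-zero solutions in $S^q$. Lemma \ref{horse} gives equality.
\end{proof}

\begin{thm}\label{count}
Let $k\geq2$ and $q\geq2$. At every temperature there are at most $2^q-1$ $q$-periodic boundary laws up to positive factors, and
$$M_q\leq L_q,\qquad N_q\leq\frac1q\sum_{d\mid q}\varphi(q/d)\,2^d-1,$$
where $\varphi$ is Euler's function. All three bounds are equalities for $\tau\geq\tau^*$.
\end{thm}
\begin{proof}
The first bound is contained in Lemma \ref{sector}. The values $\eps\in\C$ for which \eqref{sys} has a multiple solution form an algebraic set, since there are no solutions at infinity. This set does not contain $0$, so it is finite. Hence, for all but finitely many $\eps\in(0,\frac12)$ and for each $d\mid q$, there are exactly $2^d-1$ distinct non-zero $d$-periodic solutions with values in $S$. By M\"obius inversion, exactly $qL_q$ solutions in $S^q$ then have minimal period $q$.

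Now let $\eps\in(0,\frac12)$ be arbitrary. After a small change of $\eps$, each of the $qM_q$ positive solutions of minimal period $q$ has a solution close to it. These are distinct, lie in $S^q$ and have minimal period $q$. Thus $M_q\leq L_q$. Summing over the divisors of $q$, with $M_1=L_1-1$, gives the number of binary necklaces minus one. Equality for $\tau\geq\tau^*$ follows from Lemma \ref{horse}.
\end{proof}

\subsection{All solutions of period at most four}
Take $C=1$ and write \eqref{rec} as $u_{i-1}+u_{i+1}=g(u_i)$, where $g(u)=\tau u-u^k$ is strictly concave on $(0,\infty)$. Put
$$\tau_1=\frac{2k}{k-1},\qquad\tau_2=\frac{2(k+1)}{k-1}.$$

Periods $2$ and $3$ are known. For a $2$-periodic solution with values $me^{\pm t}$, $t>0$, elimination of $m$ gives $(\tau+2)/(\tau-2)=\tanh kt/\tanh t$. The right-hand side decreases strictly from $k$ to $1$. So $M_2=1$ for $\tau>\tau_2$ and $M_2=0$ otherwise, as in \cite{HR}. For a $3$-periodic solution, $g(u_i)+u_i$ does not depend on $i$, so two of the three values coincide. These solutions are counted in \cite{HKLR}. Non-constant ones exist if and only if
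\begin{equation}\label{three}
\tau\geq2+\min_{a>0}\frac{2a^k+1}{a+a^2+\dots+a^{k-1}},
\end{equation}
and this threshold is smaller than $2+3/(k-1)$.

The $4$-periodic equations are
$$g(u_0)=g(u_2)=u_1+u_3,\qquad g(u_1)=g(u_3)=u_0+u_2.$$
Let $s_n=s_n(t)=\sinh nt/\sinh t$, with $s_n(0)=n$. The ratio $s_k/s_{k-1}$ increases with $t\geq0$, because $x\coth x$ is increasing. Two numbers $a=me^t$ and $b=me^{-t}$, $t>0$, satisfy $g(a)=g(b)$ exactly when $m^{k-1}=\tau/s_k$. In that case set
$$G(t)=g(a)=\tau m\,s_{k-1}/s_k,\qquad \Sigma(t)=a+b=2m\cosh t.$$
The function $G$ is strictly decreasing by concavity of $g$. The function $\Sigma$ is non-increasing, because $s_k/\cosh^{k-1}t=\sum_j\binom{k}{2j+1}\tanh^{2j}t$. Up to a shift, a solution of minimal period $4$ belongs to exactly one of the following cases.

\medskip
{\bf Case $u_0\neq u_2$, $u_1\neq u_3$.} Let $t,t'$ be the parameters of the two pairs. Then $G(t)=\Sigma(t')$ and $G(t')=\Sigma(t)$. If $t<t'$, this gives $\Sigma(t')>\Sigma(t)$, which is impossible. So $t=t'$, and the solution is a shift of $(a,a,b,b)$. The remaining equation is $\tau=2\cosh t\cdot s_k/s_{k-1}$. It has one root $t>0$ if $\tau>\tau_1$ and none otherwise. This is the solution found in \cite{R}.

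\medskip
{\bf Case $u_0=u_2$, $u_1>u_3$.} Write $u=m(\rho,e^t,\rho,e^{-t})$ with $t>0$. The equations become $m^{k-1}=\tau/s_k$ and
\begin{equation}\label{rho}
\tau=2\rho\,s_k/s_{k-1},\qquad s_k\rho^2-\rho^{k+1}-s_{k-1}\cosh t=0.
\end{equation}
As a function of $\rho\geq0$, the left-hand side of the last equation is negative at $0$, increases, and then decreases to $-\infty$. At $\rho=1$ it equals $\cosh((k-1)t)-1$. So for $t>0$ it has exactly two positive roots $\rho_-(t)<1<\rho_+(t)$, both simple. At $t=0$ its derivative at $\rho=1$ is $k-1>0$. Hence the roots extend smoothly to $t=0$, with $\rho_-(0)=1$ and $\rho_+(0)=\rho_*$, where
$$k\rho_*^2-\rho_*^{k+1}=k-1,\qquad\rho_*>1.$$
Put $\tau_\pm(t)=2\rho_\pm s_k/s_{k-1}$. The solutions in this case correspond bijectively to the pairs $(t,\pm)$ with $t>0$ and $\tau_\pm(t)=\tau$. Define
$$\tau_c=\inf_{t\geq0}\tau_-(t),\qquad\tau_3=\tau_+(0)=\frac{2k\rho_*}{k-1}.$$

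\begin{lemma}\label{branch}
Both functions $\tau_\pm$ tend to infinity. The function $\tau_+$ is strictly increasing, and $\tau_3>\tau_2$. For $k=2$, the function $\tau_-$ increases strictly from $\tau_1$. For $k\geq3$, it first decreases strictly from $\tau_1$ to $\tau_c<\tau_1$ and then increases strictly.
\end{lemma}
\begin{proof}
From \eqref{rho} we get $\tau\rho>2\cosh t$ and $\tau>2\rho$. So $\tau_\pm^2>4\cosh t\to\infty$.

By Theorem \ref{count}, $M_4\leq3$ at every temperature. For $\tau>\tau_1=\tau_-(0)$, one solution comes from the first case and at least one from $\tau_-$. Since $\tau_+>\tau_1$, the function $\tau_+$ is therefore injective on $(0,\infty)$, and so it is strictly increasing.

Suppose that $t_1<t_2<t_3$ and $\tau_-(t_2)>\max(\tau_-(t_1),\tau_-(t_3))$. Choose $\tau\neq\tau_1$ strictly between these two numbers. Then $\tau_-$ takes the value $\tau$ in each of $(t_1,t_2)$, $(t_2,t_3)$ and $(t_3,\infty)$. A fourth solution comes from $(0,t_1)$ if $\tau<\tau_1$, and from the first case if $\tau>\tau_1$. This contradicts $M_4\leq3$. For the same reason $\tau_-$ is constant on no interval. So there is $t_*\geq0$ such that $\tau_-$ decreases strictly on $[0,t_*]$ and increases strictly afterwards.

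Expanding \eqref{rho} at $t=0$ gives
$$\rho_-=1-\tfrac{k-1}2t^2+O(t^4),\qquad\tau_-=\tau_1\big(1-\tfrac{k-2}6t^2+O(t^4)\big).$$
Thus $t_*>0$ for $k\geq3$. For $k=2$, \eqref{rho} gives $2\rho^2>1$ and $\tau=4+4(\rho^2-1)^2/(2\rho^2-1)\geq\tau_1$, so $t_*=0$.

Finally, at $\rho=1+1/k$ we have
$$k\rho^2-\rho^{k+1}-(k-1)=3+1/k-(1+1/k)^{k+1}>0.$$
This is immediate for $k\leq4$, and for $k\geq5$ the power is less than $3$. Hence $\rho_*>1+1/k$, that is, $\tau_3>\tau_2$.
\end{proof}

Adding up the solutions of minimal periods $1$, $2$ and $4$, we obtain the following.

\begin{thm}\label{four}
For the SOS model on the Cayley tree of order $k\geq3$, the number $N_4$ of GGMs given by $4$-periodic boundary laws is as follows.
\begin{itemize}
\item[1.] If $\tau<\tau_c$, then $N_4=1$.
\item[2.] If $\tau=\tau_c$ or $\tau=\tau_1$, then $N_4=2$.
\item[3.] If $\tau_c<\tau\leq\tau_2$ and $\tau\neq\tau_1$, then $N_4=3$.
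\item[4.] If $\tau_2<\tau\leq\tau_3$, then $N_4=4$.
\item[5.] If $\tau>\tau_3$, then $N_4=5$.
\end{itemize}
For $k=2$ we have $N_4=1$ if $\tau\leq4$, and assertions 3--5 hold with $\tau_c=\tau_1=4$, $\tau_2=6$ and $\tau_3=2+2\sqrt5$.
\end{thm}

\begin{rk}
To count only the laws of the form $(1,a,1,b)$, subtract $1$ when $\tau>\tau_1$. For $k=2$ this recovers the theorem of \cite{HKLR}, except at $\tau=2+2\sqrt5$. There the last branch is still $2$-periodic, so the count is three. For $k=3$ the thresholds are $\tau_c\approx2.9943$, $3$, $4$ and $3\sqrt2$. They correct the values $3.13039$ and $4.01009$ obtained numerically in \cite{HR}. The value $\tau_3$ already occurs in \cite{HR}, as a point where two families of roots meet.
\end{rk}

\section{The critical temperature for periods $q\geq5$}

Throughout this section
$$\mu=(k-1)(\tau-2),\qquad\la=4\sin^2(\pi/q).$$
The number $\la$ is the spectral gap of the cycle $\Z_q$:
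\begin{equation}\label{poinc}
\sum_{i\in\Z_q}W_i(2W_i-W_{i-1}-W_{i+1})\geq\la\sum_{i\in\Z_q}W_i^2\quad\text{if }\sum_{i\in\Z_q}W_i=0.
\end{equation}

\subsection{Existence above the threshold}
This direction is a standard variational argument. A related one is used in \cite{AM} for normalisable laws.

\begin{pro}\label{exist}
If $q\geq2$ and $\mu>\la$, then $M_q\geq1$.
\end{pro}
\begin{proof}
Write $\langle\cdot\rangle$ for the average over $\Z_q$, and minimise
$$J(u)=\frac{\langle(u_{i+1}-u_i)^2\rangle+(\tau-2)\langle u^2\rangle}{\langle|u|^{k+1}\rangle^{2/(k+1)}}$$
over $\R^q\setminus\{0\}$. Since $J(|u|)\leq J(u)$, there is a minimiser $u\geq0$. It solves \eqref{rec} for some $C>0$, and is therefore positive. For $\phi_i=\cos(2\pi i/q)$ we have
$$J(1+t\phi)=J(1)+(\la-\mu)\langle\phi^2\rangle t^2+O(t^3),$$
so $u$ is not constant. Suppose that $u$ has minimal period $d<q$, and choose $i$ with $u_i\neq u_{i+1}$. Reversing the block $u_{i+1},\dots,u_{i+d}$ replaces two non-zero squared increments by zero and only permutes the others. This lowers $J$, a contradiction.
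\end{proof}

\subsection{An inequality which does not involve $k$}
Until the end of Subsection \ref{large} we assume that $q\geq5$, that $\mu\leq\la$, and that $u$ is a non-constant positive $q$-periodic solution of \eqref{rec} with $C=\tau-2$. We shall reach a contradiction.

In the variable $v=k(u-1)>-k$ the equation becomes
\begin{equation}\label{v}
2v_i-v_{i-1}-v_{i+1}=f(v_i),\qquad f(v)=k(\tau-2)(u^k-u).
\end{equation}
Here $f(v)$ has the sign of $v$, $f'(0)=\mu$ and $f''(v)=\mu u^{k-2}$. In particular
\begin{equation}\label{conv}
f''>0,\qquad f'''\geq0,\qquad f''''\geq0,\qquad f(v)\geq\mu(v+\tfrac12v_+^2),
\end{equation}
where $v_+=\max(v,0)$. We denote divided differences by $f[v,v']$, $f[v,v',v'']$ and so on, with $f[v,v]=f'(v)$. Let $\kappa(p)=\frac p2\coth\frac p2$, with $\kappa(0)=1$. Lambert's continued fraction $x\coth x=1+x^2/(3+x^2/(5+\cdots))$ gives
\begin{equation}\label{kappa}
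\kappa(p)\geq1+\frac{5p^2}{60+p^2}.
\end{equation}

\begin{lemma}\label{key}
The function $d=\la+f$ is positive. It satisfies $d(v)\leq\la e^v$ for $v\geq0$ and $d(v)\geq\la e^v$ for $v\leq0$. For all $v,v'$,
\begin{equation}\label{pair}
\kappa(v'-v)\,f[v,v']\leq\tfrac12\big(d(v)+d(v')\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\mu+f-f'=k(\tau-2)(u^{k-1}-1)(u-1)\geq0$. So $d(v)e^{-v}$ is non-increasing, which gives the two exponential bounds. Positivity follows, since $f\geq0$ for $v\geq0$. For $p=v'-v>0$, the inequality $d(v')\leq e^pd(v)$ can be written as $d(v')-d(v)\leq(d(v)+d(v'))\tanh\frac p2$. This is \eqref{pair}.
\end{proof}

Put
$$p_i=v_{i+1}-v_i,\qquad F_i=\tfrac12\big(f(v_i)+f(v_{i+1})\big),\qquad\xi_i=f[v_i,v_{i+1}].$$
From \eqref{v} and Lemma \ref{key} we get
\begin{gather}
p_{i-1}-p_i=f(v_i)>-\la,\qquad\sum_{i\in\Z_q}f(v_i)=0,\label{sum}\\
p_{i-1}-p_{i+1}=2F_i,\quad p_{i-1}+p_{i+1}=(2-\xi_i)p_i,\quad\kappa(p_i)\xi_i\leq\la+F_i.\label{bond}
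\end{gather}
With $P_i=p_i/2$ and $T_i=\tanh P_i$ it follows that
\begin{equation}\label{run}
(1+T_i)P_{i-1}+(1-T_i)P_{i+1}\geq2P_i-\la T_i\qquad\text{if }P_i>0.
\end{equation}
Since $\la<2$, every positive increment has a positive neighbour. The reflection $i\mapsto-i$ preserves \eqref{v}, so every negative increment has a negative neighbour.

\subsection{Period five}
Here $\la=2-\phi$, where $\phi=(\sqrt5-1)/2$.

\begin{lemma}\label{sym}
If $q=5$, then $p_i=0$ for some $i$.
\end{lemma}
\begin{proof}
Otherwise the cycle consists of two strictly monotone paths, with three and two steps. Label their values $x_1>x_2>x_4>x_5$ and $x_1>x_3>x_5$. Put $\delta_j=x_j-x_{j+1}$ and $\sigma_j=2-f[x_j,x_{j+1}]$. Subtracting the equations \eqref{v} at $x_j$ and $x_{j+1}$ gives
\begin{equation}\label{slopes}
\sigma_1\delta_1=\delta_3-\delta_1,\quad\sigma_2\delta_2=\delta_4,\quad\sigma_3\delta_3=\delta_1,\quad\sigma_4\delta_4=\delta_2-\delta_4.
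\end{equation}
We have $\delta_1,\delta_4>0$, and hence $\delta_2,\delta_3\neq0$.

If $\delta_2<0$ then $f[x_4,x_5]>3$, and if $\delta_3<0$ then $f[x_3,x_4]>2$. In either case the pair concerned lies below $x_1$ and $x_2$. If both its members are non-positive, the mean of $d$ over the pair is at most $\la$. Otherwise this mean is at most $d(x_2)\leq d(x_1)$, and $\sum_j d(x_j)=5\la$ shows that it is less than $5\la/4<2$. Both possibilities contradict \eqref{pair}. So all $\delta_j$ are positive.

Write $s=\sigma_2>0$ and $t=\sigma_3>0$. By \eqref{slopes} and strict convexity of $f$,
$$\sigma_1=1/t-1<s<t<1/s-1=\sigma_4.$$
Hence $s^2+s<1<t^2+t$ and $st<1$. Put $K_j=f[x_j,x_{j+1},x_{j+2}]$ and
$$m_1=t(\delta_1+\delta_2),\qquad m_2=\delta_2+\delta_3,\qquad m_3=s(\delta_3+\delta_4).$$
Then $m_1K_1=st+t-1$, $m_2K_2=t-s$ and $m_3K_3=1-s-st$. So $m_1K_1+m_3K_3=m_2K_2$, that is,
\begin{equation}\label{five}
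\big(m_1(K_1-K_2)-m_3(K_2-K_3)\big)+(m_1+m_3-m_2)K_2=0.
\end{equation}
By \eqref{conv} we have $K_3>0$ and
$$\frac{K_1-K_2}{x_1-x_4}\geq\frac{K_2-K_3}{x_2-x_5}\geq0.$$
Using $\delta_1=t\delta_3$ and $\delta_4=s\delta_2$, we find that $m_1(x_1-x_4)-m_3(x_2-x_5)$ equals
$$\big(t^2(1+t)-s\big)\delta_3^2+\big(t+2t^2-s-2s^2\big)\delta_2\delta_3+\big(t-s^2(1+s)\big)\delta_2^2.$$
All three coefficients are positive, so the first bracket in \eqref{five} is non-negative. Moreover $(1-st)m_2=(1-s)m_1/t+(1-t)m_3/s$, which yields
$$(1-st)(m_1+m_3-m_2)=m_1m_3(K_1\sigma_4-K_3\sigma_1).$$
This is positive, because $K_1\geq K_3>0$ and $\sigma_4>\max(\sigma_1,0)$. Thus \eqref{five} cannot hold.
\end{proof}

\begin{pro}\label{q5}
For $q=5$ and $\mu\leq\la$ there is no non-constant solution.
\end{pro}
\begin{proof}
By Lemma \ref{sym} we may assume $v_0=v_1$. The recurrence then gives $v_{1+j}=v_{-j}$ for all $j$. So the increments are $\sigma(0,x,y,-y,-x)$, with $\sigma=\pm1$ and $x,y>0$. With $r=y/x$, \eqref{bond} gives
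\begin{equation}\label{two}
(2-r)\kappa(x)\leq\la-\tfrac12\sigma y,\qquad(3r-1)\kappa(y)\leq r\big(\la+\tfrac12\sigma(x+y)\big).
\end{equation}
By \eqref{sum}, $x<\la$ and $y<x+\la$ if $\sigma=1$, while $y<\la/2$ and $x<y+\la$ if $\sigma=-1$. Write $\kappa(x)=1+\alpha x^2$ and $\kappa(y)=1+\alpha'y^2$. Since $x,y<2\la$, \eqref{kappa} gives $\alpha,\alpha'\geq0.07$.

If $r\leq\frac13$, the first inequality in \eqref{two} implies $\frac53(1+0.07x^2)\leq\la+\frac x6$. If $r\geq2$, the second implies $\frac52(1+0.07y^2)\leq\la+\frac34y$. Neither has a real solution, so $\frac13<r<2$.

Multiply the first inequality in \eqref{two} by $\sqrt5-r$ and add the second. The result is
\begin{gather*}
(r-\phi)^2-\sigma r(r-\phi)x+Ux^2\leq0,\\
U=\alpha(2-r)(\sqrt5-r)+\alpha'r^2(3r-1).
\end{gather*}
This is impossible if $4U>r^2$, which we now verify.

If $r\leq\phi$, then $4U\geq0.28(2-\phi)(\sqrt5-\phi)>\phi^2\geq r^2$. If $r>\phi$, the second inequality in \eqref{two} forces $\sigma=1$, so $x<\la$. For $1.42\leq r<2$ we then have
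$$\frac{4U}{r^2}\geq4\alpha'(3r-1)\geq\frac{20(3r-1)}{60+1.91r^2}>1.$$
For $\phi<r<1.42$ we have $y<1.55$. Indeed, otherwise $x>1$, and \eqref{two} gives $\la\geq0.58\cdot1.07+0.775$, which is false. Hence $\alpha,\alpha'\geq0.08$, and
\begin{align*}
\frac{4U-r^2}{0.32}&\geq3r^3-3.125r^2-(2+\sqrt5)r+2\sqrt5\\
&>(r-1.116)^2(3r+3.571)+0.024-0.002r>0.\qedhere
\end{align*}
\end{proof}

\subsection{Period six}
Here $\la=1$.

\begin{pro}\label{q6}
For $q=6$ and $\mu\leq\la$ there is no non-constant solution.
\end{pro}
\begin{proof}
Suppose that $(a,b)$ is a maximal block of positive entries of $(P_i)$. Then \eqref{run} gives
$$2a-b\leq(1-b)\tanh a,\qquad 2b-a\leq(1+a)\tanh b.$$
If $b\leq1$, these imply $a+ab\leq b<a+ab$. If $b>1$, they imply $2a<b$ and $2a>2b-1>b$. So there is no such block, and by reflection there is no maximal negative block of length two. After a shift, therefore,
$$(P_i)=(a,b,c,-c',-b',-a'),\qquad a+b+c=a'+b'+c',$$
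where all six letters are positive. Reflection exchanges primed and unprimed letters, so we may assume $c\leq c'$. By \eqref{sum}, $b'>c'-\frac12$.

For $P_i>0$, inequality \eqref{run} can be written as
$$P_{i-1}+P_{i+1}-P_i+P_i(P_{i-1}-P_{i+1})\geq(1+F_i)(P_i-T_i)>0.$$
Hence the numbers
\begin{gather*}
I_1=b-a-a'-a(a'+b),\qquad I_2=a+c-b+b(a-c),\\
I_3=b-c-c'+c(b+c')
\end{gather*}
and their reflected versions $I_1',I_2',I_3'$ are positive. Moreover, by \eqref{kappa},
\begin{equation}\label{I3}
I_3'\geq(1+b'+c)\frac{c'^3}{3+\frac65c'^2}.
\end{equation}
Put $\Delta=c-a'$ and $\Xi=a+c-b'=a'+c'-b$. Direct calculation gives
\begin{align*}
I_1+I_2&=\Delta-aa'-bc,& I_2'+I_3'&=cc'+a'b'-\Delta,\\
I_1'+I_2'+I_3'&=cc'-aa'-\Xi,& I_1+I_2+I_2'+I_3'&=\Delta\,\Xi.
\end{align*}
The first line shows that $0<\Delta\leq c(b'+c')/(1+b')$. The second shows that $I_3'\leq\Delta(cc'-I_3')$. Therefore
$$I_3'\leq\frac{cc'\Delta}{1+\Delta}\leq\frac{c^2c'(b'+c')}{1+b'+c(b'+c')}.$$
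Write $x=b'$ and $y=c'$. Together with \eqref{I3} this gives
$$\frac{y^2}{3+\frac65y^2}\leq(x+y)\cdot\frac{c}{1+x+c}\cdot\frac{c}{1+x+c(x+y)}.$$
The right-hand side increases with $c$, so we may replace $c$ by $y$. Clearing denominators, we obtain
$$(1-y)^2-\tfrac15y^3+x\big(2y-1+\tfrac45y^2\big)+x^2(1+y)\leq0.$$
For $y\leq\frac12$ the left-hand side is at least $(1-y)^2-\frac15y^3-(\frac12-y)^2>0$. For $y>\frac12$, since $x>y-\frac12$, it is at least
$$(1-y)^2+2(y-\tfrac12)^2+\tfrac35y^3-\tfrac25y^2\geq\tfrac16-\tfrac1{40}>0.$$
This is a contradiction.
\end{proof}

\subsection{Periods $q\geq7$}\label{large}
Now $\la<1$. Put $\gamma=3-\la$. We shall apply \eqref{poinc} to the increments of $\gamma v-v^2/2$. Applying a spectral inequality to a non-linear function of the solution is familiar from rigidity theorems on manifolds \cite{BV}. On the cycle there is no chain rule, but a quadratic function still gives an exact identity. Set
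\begin{gather*}
c_i=\tfrac12(v_i+v_{i+1}),\qquad h_i=F_i-c_i,\qquad\delta_i=\la+F_i-\xi_i,\\
W_i=p_i(\gamma-c_i),\qquad D_i=\delta_i(\gamma+h_i)-F_ih_i.
\end{gather*}
Then $W_i$ is the increment of $\gamma v-v^2/2$ from $i$ to $i+1$. By \eqref{bond}, $v_{i+2}-v_{i-1}=(3-\xi_i)p_i$ and $v_{i+2}+v_{i-1}=-2h_i$. Consequently
\begin{equation}\label{ID}
\begin{split}
W_{i-1}+W_{i+1}-(2-\la)W_i&=p_i\big((3-\xi_i)(\gamma+h_i)-\gamma(\gamma-c_i)\big)\\
&=p_iD_i.
\end{split}
\end{equation}

In the next two lemmas we fix $i$ and drop it from the notation. We use the symmetrised sequences
$$\bar v_j=\tfrac12(v_{i-j}+v_{i+1+j}),\qquad\bar f_j=\tfrac12\big(f(v_{i-j})+f(v_{i+1+j})\big).$$
They satisfy $\bar v_0=\bar v_{q-1}=c$, $\bar v_1=-h$, $\bar f_0=F$ and
\begin{equation}\label{bar}
2\bar v_j-\bar v_{j-1}-\bar v_{j+1}=\bar f_j\geq f(\bar v_j)>-\la,\qquad\sum_{j=0}^{q-1}\bar f_j=0.
\end{equation}

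\begin{lemma}\label{cbound}
We have $c<\gamma$.
\end{lemma}
\begin{proof}
By \eqref{bar}, the sequence $\bar v_j+\frac\la2j(q-1-j)$ is concave. So it is at least $c$ for $0\leq j\leq q-1$. By \eqref{conv} and \eqref{bar}, $\sum_j\big(\bar v_j+\frac12(\bar v_j)_+^2\big)\leq0$. Hence
\begin{equation}\label{cb}
c+\frac1{2q}\sum_{j=0}^{q-1}(\bar v_j)_+^2\leq\frac{\la(q-1)(q-2)}{12}.
\end{equation}
Since $\la\leq4\pi^2/q^2$, this gives $c+\la\leq\frac{\pi^2}3(1-3/q+14/q^2)$, which is less than $3$ for $7\leq q\leq28$.

Let $q\geq29$ and suppose that $c\geq\gamma>2.95$. Then $\bar v_j$ and $\bar v_{q-1-j}$ are at least $2.95-20j/q$ for $0\leq j<q/2$. So the left-hand side of \eqref{cb} is at least
$$2.95+\int_0^\infty(2.95-20t)_+^2\,dt>3.37.$$
The right-hand side is less than $\pi^2/3<3.3$, a contradiction.
\end{proof}

\begin{lemma}\label{Dpos}
If $p\neq0$, then $D>0$.
\end{lemma}
\begin{proof}
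Since $\kappa(p)>1$ and $\la+F>0$, \eqref{bond} gives $\delta>0$. If $F<0$, then $f(c)\leq F$ forces $c<0$, and $F\geq\mu c\geq c$. So $h\geq0$ and $D>0$. If $F\geq0$, then $\gamma+h=\gamma-c+F>0$ by Lemma \ref{cbound}, and $D>0$ whenever $Fh\leq0$. It remains to exclude the case
$$F>0,\qquad h>0,\qquad D=\gamma\delta-(\xi-\la)h\leq0.$$

{\it Step 1: an upper bound for $h$.} In this case $\la<\xi\leq\la+F$. Put $x=|p|/2$ and $K=(\la+F)/\xi$. Then $K\geq x\coth x$ by \eqref{bond}, and
\begin{equation}\label{K}
K-1=\frac\delta\xi\leq\Big(1-\frac\la\xi\Big)\frac h\gamma\leq\frac{Fh}{\gamma(\la+F)}.
\end{equation}
Since $F>0$, the larger of $v_i,v_{i+1}$, which is $c+x$, is positive. So Lemma \ref{key} gives $\la+F+\xi x=d(c+x)\leq\la e^{c+x}$. With $E(F)=F-\log(1+F/\la)$, this is the first inequality in
\begin{equation}\label{hE}
h-E(F)\leq x-\log(1+x/K)\leq\tfrac32(K-1).
\end{equation}
For the second, note that the $K$-derivative of the middle term is less than $1$. So it suffices to take $K=x\coth x$, where the claim reads
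$$\chi(x):=x\coth x-1-\tfrac23\log\cosh x\geq0.$$
This holds because $\chi$ and $\chi'\sinh^2x$ vanish at $0$, and $(\chi'\sinh^2x)'=\frac23\sinh^4x/\cosh^2x$. Combining \eqref{K} and \eqref{hE}, we get
\begin{equation}\label{bad}
E(F)\geq\Theta(F)h>0,\qquad\text{where }\Theta(F)=1-\frac{3F}{2\gamma(\la+F)}.
\end{equation}

{\it Step 2: $q\geq10$.} By \eqref{sum}, $F<\la(q-2)/2$. The function $E$ is convex, $E(0)=0$, and for $q\geq10$
$$E\big(\la(q-2)/2\big)\leq2\pi^2(q-2)/q^2-\log(q/2)<0.$$
This contradicts \eqref{bad}.

{\it Step 3: $q=7,8,9$.} Here $\la=0.75302\ldots$, $0.58578\ldots$ and $0.46791\ldots$, so $F$ is less than $1.89$, $1.76$ and $1.64$, respectively. We derive lower bounds for $h$. Put $Y=F+\bar f_1$ and $Z=Y+\bar f_2$. By \eqref{bar} and \eqref{sum},
$$\bar v_2=-h-Y,\quad\bar v_3=-h-Y-Z,\quad Y<\tfrac\la2(q-4),\quad Z<\tfrac\la2(q-6),$$
and $Z=-\bar f_3/2$ if $q=7$. Whenever $\bar v_j\leq0$, Lemma \ref{key} and the tangent line inequality for the exponential give, for any $t_j>0$,
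\begin{equation}\label{tan}
-\bar f_j\leq\la(1-e^{\bar v_j})\leq\la(1-t_j+t_j\log t_j-t_j\bar v_j).
\end{equation}
We use \eqref{tan} to bound successively $Z$, $Y=Z-\bar f_2$ and $F=Y-\bar f_1$. The resulting bounds for $Y$ and $Z$ are positive, so in deriving them we may assume that $Y>0$ and, for the bound on $Z$, that $Z>0$.
\begin{itemize}
\item[(a)] For $q=7$ and $(t_1,t_2,t_3)=(1,\frac12,\frac25)$ we get $Z\leq0.104+0.1774(h+Y)$, then $Y\leq0.22+0.554(h+Y)$, and finally $F\leq0.5+2h$.
\item[(b)] For $q=7$ and $(t_1,t_2,t_3)=(\frac35,\frac14,\frac15)$ we get $Z\leq0.195+0.0815(h+Y)$, then $Y\leq0.499+0.27(h+Y)$, and finally $F\leq0.76+0.83h$.
\item[(c)] For $q=8$ and $(t_1,t_2)=(1,\frac14)$, the bound $Z<\la$ gives $Y\leq0.823+0.147(h+Y)$, and then $F\leq0.97+0.76h$.
\item[(d)] For $q=9$ and $t_1=1$, the bound $Y<\frac52\la$ gives $F\leq1.17+0.47h$.
\end{itemize}
By \eqref{bad}, a bound $F\leq A+Bh$ implies $E(F)\geq R(F)$, where $R(F)=\Theta(F)(F-A)/B$. The function $R$ is concave, being a positive combination of $F-A$ and $(F-A)/(F+\la)$. Since $E$ is convex, $F$ cannot lie in an interval at both ends of which $E<R$. The following table lists such intervals, with bounds for the values at their two ends.
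$$\begin{array}{c|c|c|c}
&\text{interval}&E\leq&R\geq\\ \hline
\text{(a)}&[0.5,\,0.95]&-0.009,\ \ 0.134&0,\ \ 0.141\\
\text{(b)}&[0.95,\,1.89]&0.134,\ \ 0.635&0.143,\ \ 0.711\\
\text{(c)}&[0.97,\,1.76]&-0.006,\ \ 0.373&0,\ \ 0.554\\
\text{(d)}&[1.17,\,1.64]&-0.08,\ \ 0.135&0,\ \ 0.539
\end{array}$$
Between $0$ and the left end of the interval in (a), (c) or (d), the function $E$ is negative by convexity, which contradicts \eqref{bad}. This excludes all values of $F$.
\end{proof}

\begin{pro}\label{q7}
For $q\geq7$ and $\mu\leq\la$ there is no non-constant solution.
\end{pro}
\begin{proof}
Since $\sum_iW_i=0$, \eqref{poinc} and \eqref{ID} give $\sum_ip_i^2(\gamma-c_i)D_i\leq0$. By Lemmas \ref{cbound} and \ref{Dpos}, every term with $p_i\neq0$ is positive. So all $p_i$ vanish.
\end{proof}

\subsection{The critical temperature}
Propositions \ref{exist}--\ref{q7} and Lemma \ref{ident} together give our main result.

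\begin{thm}\label{crit}
For the SOS model \eqref{H} on the Cayley tree of order $k\geq2$, and for every period $q\geq5$, the following assertions hold.
\begin{itemize}
\item[1.] If $\tau\leq2+\frac{4}{k-1}\sin^2\frac\pi q$, then every $q$-periodic boundary law is constant. So the free measure is the only GGM given by such a law.
\item[2.] If $\tau>2+\frac{4}{k-1}\sin^2\frac\pi q$, then there is a GGM whose boundary law has minimal period $q$. It differs from all GGMs given by laws of other minimal periods.
\end{itemize}
Equivalently, the critical inverse temperature for period $q$ is determined by
$$\sinh\frac{\beta_c}2=\frac{\sin(\pi/q)}{\sqrt{k-1}}.$$
\end{thm}

\begin{rk}
By Section 4, the same statement holds for $q=2$, and for $q=4$ with $k=2$. In all remaining cases assertion 1 fails. The threshold is then given by \eqref{three} for $q=3$, and by the value $\tau_c$ of Theorem \ref{four} for $q=4$, $k\geq3$. Thus the critical temperature is determined for every pair $(k,q)$.
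\end{rk}

\begin{rk}
At $\mu=\la$, Theorem \ref{crit} shows that the functional $J$ from the proof of Proposition \ref{exist} is minimised by the constants. This is the sharp Sobolev inequality
$$\langle(u_{i+1}-u_i)^2\rangle\geq\frac{4\sin^2(\pi/q)}{n-2}\Big(\langle|u|^n\rangle^{2/n}-\langle u^2\rangle\Big)$$
on $\Z_q$, for all $q\geq5$ and all integers $n=k+1\geq3$. The sharp logarithmic Sobolev inequality on cycles of length at least $4$, and a related cubic inequality, were proved by Frank and Ivanisvili \cite{FI} by a Fourier method. Such inequalities concern minimisers, whereas Theorem \ref{crit} concerns all positive critical points.
\end{rk}

\end{document}
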